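\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{corx}{Corollary}
\renewcommand{\thecorx}{\Alph{corx}}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{ques}[thrm]{Question}

\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\Sch}{Schur}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\title{On products of Schur classes and the pliant cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
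The pliant cone of a projective variety is spanned by products of Schur
classes of globally generated vector bundles. Fulger and Lehmann asked
whether single Schur classes span the same closed cone. We show that they do
not, in codimension $4$ and in every codimension at least $6$, even if all nef
bundles are allowed. In even codimension $k$ the number of factors needed is
exactly $k/2$. The obstruction is a bound of Hodge index type in bidegree
$(2,2)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Positive cones of cycles}
We work over $\C$. For a smooth projective variety $X$, let $N^k(X)$ be the
real vector space of cycles of codimension $k$ modulo numerical equivalence.
A class in $N^k(X)$ is nef if it has non-negative degree on every subvariety
of dimension $k$, and these classes form the cone $\Nef^k(X)$.

For $2\leq k\leq \dim X-2$, nef classes lack the basic properties of nef
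divisors. By \cite{DELV}, they need not be pseudo-effective, and the product
of two of them need not be nef. Vector bundles supply better behaved classes.
Given a bundle $E$ and a partition $\lambda$, let $s_\lambda(E)$ be the Schur
polynomial $s_\lambda$ evaluated at the Chern roots of $E$. It has codimension
$|\lambda|$, and by the theorem of Fulton-Lazarsfeld \cite{FultonLazarsfeld}
it is nef when $E$ is nef.

Fulger and Lehmann \cite[Definition 3.2]{FulgerLehmann} defined the
\emph{pliant cone} $\PL^k(X)\subset N^k(X)$ as the closed convex cone
generated by the products
\begin{equation}\label{eq product}
 s_{\lambda^1}(E_1)\cdots s_{\lambda^q}(E_q),\qquad
 |\lambda^1|+\dots+|\lambda^q|=k,
\end{equation}
where the bundles $E_i$ are globally generated. Pliant classes are nef and
pseudo-effective, they are preserved by products and pullbacks, and $\PL^1(X)$
is the usual nef cone.

\subsection{The question of Fulger and Lehmann}
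Many of the products (\ref{eq product}) are redundant. A product of Schur
classes of one bundle is a non-negative combination of its Schur classes, by
the Littlewood-Richardson rule. A product of top Chern classes, and in
particular a product of divisors, is the top Chern class of a direct sum.
Further products arise as limits: if $L$ is a line bundle, then
\begin{equation}\label{eq limit}
 c_1(L)\,c_j(E)=\lim_{N\to\infty}\frac1N\,c_{j+1}(E\oplus L^{\otimes N}).
\end{equation}
The following question was left open in \cite[Section 3]{FulgerLehmann}.

\begin{ques}[Fulger-Lehmann]\label{ques FL}
Is $\PL^k(X)$ equal to the closed convex cone generated by the single classes
$s_\lambda(E)$, where $|\lambda|=k$ and $E$ is globally generated?
\end{ques}

To keep track of the number of factors, we write $\PL^k_q(X)$ for the closed
convex cone generated by the products (\ref{eq product}) with at most $q$
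factors. We write $\Sch^k_q(X)$ for the analogous cone in which the bundles
are only required to be nef. Thus
\begin{equation*}
 \PL^k_q(X)\subset \Sch^k_q(X),
\end{equation*}
and Question \ref{ques FL} asks whether $\PL^k(X)=\PL^k_1(X)$.

The cone $\Sch^k_1(X)$ was studied by Ross and Toma
\cite[Section 6]{RossToma}, in connection with \cite[Problem 6.6]{DELV}. They
proved a Hodge index theorem on $H^{1,1}$ for Schur classes, and deduced that
$\Sch^2_1\neq\Nef^2$ on the square of a very general principally polarized
abelian surface. This obstruction cannot decide Question \ref{ques FL}, because
products of Schur classes obey the same Hodge index inequality (see
Remark \ref{rmk degree one}).

In higher bidegree, the usual Hodge-Riemann relations can fail for Schur
classes \cite[Section 9]{RossToma}. Recently Larson and Stapledon
\cite[Theorem 1.1]{LarsonStapledon} proved a version of these relations with
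additional primitivity conditions. Our approach is to count such conditions,
and to show that a product can require more of them than any single Schur class
of the same codimension.

\subsection{The main result}
In this note we answer Question \ref{ques FL} in the negative, and we show
that no bounded number of factors is enough.

\begin{thrmx}\label{thrm main}
Let $k\geq2$ and $m=\lfloor k/2\rfloor$.
\begin{enumerate}
 \item For every smooth projective variety $X$ we have
 $\PL^k(X)=\PL^k_m(X)$.
 \item If $k\geq4$, then there are a product of Grassmannians $X$ and a
 Schubert class $\alpha\in\PL^k(X)$ such that
 \begin{equation*}
  \alpha\in\Sch^k_q(X)\quad\Longrightarrow\quad
  \begin{cases}
   q\geq m, & \text{when $k$ is even},\\
   q\geq m-1, & \text{when $k$ is odd}.
  \end{cases}
 \end{equation*}
\end{enumerate}
\end{thrmx}

\begin{corx}\label{cor main}
Question \ref{ques FL} has a positive answer for $k\leq3$. It has a negative
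answer for $k=4$ and for all $k\geq6$. In these codimensions there are pliant
classes which are not limits of non-negative combinations of Schur classes of
nef bundles.
\end{corx}

\begin{exmple}
Let $G$ be the Grassmannian of three-dimensional quotients of $\C^9$, and let
$Q_1,Q_2$ be the two universal quotient bundles on $G\times G$. The proof shows
that
\begin{equation*}
 c_2(Q_1)\,c_2(Q_2)\notin\Sch^4_1(G\times G).
\end{equation*}
Hence the cones of Ross and Toma are not closed under products. They can also
be strictly smaller than the nef cone on a rational homogeneous variety, where
every nef class is effective.
\end{exmple}

\begin{rmk}
For odd $k\geq5$ the two bounds in Theorem \ref{thrm main} differ by one. In
particular, we do not decide Question \ref{ques FL} in codimension $5$.
\end{rmk}

We now describe the obstruction. For a non-empty partition $\lambda$, let
$t(\lambda)$ be the number of its distinct non-zero parts, and let $\lambda'$
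be the conjugate partition. Put
\begin{equation*}
 d(\lambda)=
 \begin{cases}
  t(\lambda)-1, & \text{when }\lambda_1-\lambda_2=1\text{ or }
                  \lambda'_1-\lambda'_2=1,\\
  t(\lambda), & \text{otherwise}.
 \end{cases}
\end{equation*}

\begin{thrmx}\label{thrm index}
Let $Y$ be a smooth projective variety of dimension $n\geq k+4$ with an ample
class $H$. Let $\gamma=s_{\lambda^1}(E_1)\cdots s_{\lambda^q}(E_q)$ be a class
of codimension $k$, where the $E_i$ are nef vector bundles on $Y$. Then the
symmetric bilinear form
\begin{equation*}
 (a,b)\longmapsto\int_Y a\,b\,\gamma\,H^{n-k-4}
\end{equation*}
on $H^{2,2}(Y,\R)$ has at most
\begin{equation*}
 h^{1,1}(Y)-1+\sum_{i=1}^q d(\lambda^i)
\end{equation*}
negative eigenvalues.
\end{thrmx}

\begin{exmple}
We have $d((1))=0$, and $d(\lambda)=1$ whenever $2\leq|\lambda|\leq4$. So in
codimension $4$ a single Schur class gives at most $h^{1,1}(Y)$ negative
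eigenvalues. We will see that a product of two second Chern classes can give
$h^{1,1}(Y)+1$.
\end{exmple}

\begin{rmk}
The proof of Theorem \ref{thrm index} uses the method of
\cite{LarsonStapledon}, namely their push-forward formula and their iteration
of fibre products of projective bundles. For a single Schur class, counting the
conditions in \cite[Theorem 1.1]{LarsonStapledon} already gives the bound
$h^{1,1}(Y)+t(\lambda)$. The smaller constant in Theorem \ref{thrm index} is
what yields codimension $4$ and the exact value $k/2$.
\end{rmk}

Section \ref{sec prel} collects the facts on partitions, push-forwards and
Hodge-Riemann relations that we use. Theorems \ref{thrm index} and
\ref{thrm main} are proved in Section \ref{sec proof}.

\section{Preliminaries}\label{sec prel}

\subsection{Partitions and Schur classes}
We write $\ell(\lambda)$ for the number of non-zero parts of $\lambda$. With
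our convention, $c_j(E)=s_{(1^j)}(E)$, the class $s_j(E)=s_{(j)}(E)$ is the
$j$-th Segre class, and
\begin{equation*}
 s_\lambda(E)=\det[s_{\lambda_i-i+j}(E)]_{i,j}.
\end{equation*}
This class vanishes when $\ell(\lambda)>\rk E$. Some authors index it by
$\lambda'$, which does not affect any of our statements. The partitions in a
product (\ref{eq product}) are always taken to be non-empty.

Note that $t(\lambda)=t(\lambda')$, and that $\lambda'_1-\lambda'_2$ is the
number of parts of $\lambda$ equal to $1$.

\begin{lem}\label{lem partition}
Every non-empty partition satisfies $|\lambda|\geq2d(\lambda)$. If equality
holds, then $|\lambda|=2$. If $|\lambda|=2d(\lambda)+1$, then
$|\lambda|\leq5$.
\end{lem}

\begin{proof}
Write $d=d(\lambda)$ and $t=t(\lambda)$. Since $d((1))=0$, the statements are
clear when $d\leq1$. For $d\geq2$ it is enough to show that
\begin{equation}\label{eq size}
 |\lambda|\geq\frac{d(d+1)}{2}+2,
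\end{equation}
because the right hand side equals $5$ for $d=2$ and is at least $2d+2$ for
$d\geq3$.

The partition $\lambda$ contains the staircase $(t,t-1,\dots,1)$. This gives
(\ref{eq size}) if $t=d+1$. Suppose that $t=d$ and that (\ref{eq size}) fails.
Then $\lambda$ is the staircase with at most one box added. A box added in one
of the rows $2,\dots,t$ would leave only $t-1$ distinct parts. If the box is in
the first row, then $\lambda'_1-\lambda'_2=1$. If it is in row $t+1$, or if no
box is added, then $\lambda_1-\lambda_2=1$. In both cases $d=t-1$, a
contradiction.
\end{proof}

\subsection{Two push-forward formulas}
Let $W$ be a smooth projective variety and $E$ a bundle of rank $r$ on $W$. We
denote by $\PP(E)$ the bundle of one-dimensional quotients, and by $\zeta$ the
first Chern class of $\mathcal{O}_{\PP(E)}(1)$. The bundle $E$ is nef exactly
when $\zeta$ is nef. Pullbacks, direct sums and tensor products of nef bundles
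are nef \cite[Theorem 6.2.12]{Lazarsfeld}. The push-forward of $\zeta^{r-1+j}$
is $s_j(E)$, and
\begin{equation}\label{eq relation}
 \zeta^r=c_1(E)\zeta^{r-1}-c_2(E)\zeta^{r-2}+\dots+(-1)^{r-1}c_r(E).
\end{equation}
We usually omit pullbacks from the notation.

For $1\leq l\leq r$, let $p:\PP(E)^l_W\to W$ be the fibre product of $l$ copies
of $\PP(E)$. Let $\zeta_1,\dots,\zeta_l$ be its tautological classes, and put
\begin{equation*}
 \Delta=\prod_{i<j}(\zeta_i-\zeta_j)=\det[\zeta_j^{\,l-i}]_{i,j}.
\end{equation*}
The first formula is \cite[Proposition 1.6]{LarsonStapledon}. We include the
short proof.

\begin{lem}[Larson-Stapledon]\label{lem LS}
If $\ell(\lambda)\leq l\leq r$, then
\begin{equation*}
 (-1)^{\binom l2}\,
 p_*\bigl(\Delta^2(\zeta_1\cdots\zeta_l)^{r-l}
 s_\lambda(\zeta_1,\dots,\zeta_l)\bigr)=l!\,s_\lambda(E).
\end{equation*}
\end{lem}

\begin{proof}
We have
$\Delta\, s_\lambda(\zeta_1,\dots,\zeta_l)=\det[\zeta_j^{\lambda_i+l-i}]$ and
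$p_*\prod_j\zeta_j^{e_j}=\prod_j s_{e_j-r+1}(E)$. Expanding the product of the
two determinants, we find that the push-forward equals
\begin{equation*}
 l!\,\det[s_{\lambda_i-i+(l+1-j)}(E)]_{1\leq i,j\leq l}.
\end{equation*}
It remains to reverse the order of the columns.
\end{proof}

We will use Lemma \ref{lem LS} to remove the longest columns of a partition.
The second formula, which is classical Schubert calculus, removes the longest
rows.

\begin{lem}\label{lem rows}
Let $\lambda=(a^b,\mu)$, where $b\geq1$, $\mu$ is non-empty, $\mu_1<a$ and
$\ell(\lambda)\leq r$. Let $B$ be the Grassmannian of $a$-dimensional subspaces
of $\C^{a+r-b}$, with universal subbundle $K$. Then the projection
$\pi:W\times B\to W$ satisfies
\begin{equation*}
 \pi_*\bigl(c_{ar}(E\otimes K^*)\,s_{\mu'}(K^*)\bigr)=s_\lambda(E).
\end{equation*}
\end{lem}

\begin{proof}
The dual Cauchy identity \cite[I.4, Example 5]{Macdonald} gives
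\begin{equation*}
 c_{ar}(E\otimes K^*)=\sum_{\nu\subset(a^r)}
 s_\nu(E)\,s_{(r-\nu'_a,\dots,r-\nu'_1)}(K^*).
\end{equation*}
Multiply by $s_{\mu'}(K^*)$ and integrate over $B$. By the duality of Schubert
classes \cite[Chapter 14]{Fulton}, the coefficient of $s_\nu(E)$ is $1$ if
\begin{equation*}
 (r-\nu'_j)+\mu'_j=r-b\quad\text{for all }1\leq j\leq a,
\end{equation*}
and is $0$ otherwise. This condition says that $\nu=\lambda$.
\end{proof}

\subsection{Towers of projective bundles}

\begin{defn}
A \emph{tower} over $W$ is a sequence
\begin{equation*}
 \widehat W=W_s\to W_{s-1}\to\dots\to W_0=W,\qquad
 W_j=\PP(F_j)^{l_j}_{W_{j-1}},\quad 1\leq l_j\leq\rk F_j,
\end{equation*}
where each $F_j$ is the pullback either of a nef bundle on $W$, or of the
direct sum of the $l_i$ tautological line bundles of an earlier step $i<j$. The
step $j$ is \emph{full} if $l_j=\rk F_j$. The \emph{cost} of the tower is the
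number of steps which are not full.
\end{defn}

Let $\zeta_{j,1},\dots,\zeta_{j,l_j}$ be the tautological classes of step $j$.
By induction all the $F_j$ are nef, and hence so are these classes. The
symmetric group $\mathfrak{S}_{l_j}$ acts on $W_j$. The bundles used in later
steps are equivariant, so the group
\begin{equation*}
 \Gamma=\mathfrak{S}_{l_1}\times\dots\times\mathfrak{S}_{l_s}
\end{equation*}
acts on $\widehat W$ over $W$. Its $j$-th factor permutes the classes
$\zeta_{j,i}$ and fixes the tautological classes of the other steps. For a
tower we put
\begin{equation*}
 \Delta=\prod_{j=1}^s\prod_{i<i'}(\zeta_{j,i}-\zeta_{j,i'}),\qquad
 D=\deg\Delta=\sum_{j=1}^s\binom{l_j}{2}.
\end{equation*}
We call $\Theta=\theta_1\cdots\theta_e$ an \emph{invariant nef product} if the
$\theta_i$ are nef divisor classes on $\widehat W$ which, counted with
multiplicity, are permuted by $\Gamma$.

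A cohomology class $b$ is \emph{alternating} if $g^*b=\sgn(g)\,b$ for all
$g\in\Gamma$. Let $M^j$ be the space of alternating classes in
$H^{D+j,D+j}(\widehat W,\R)$.

\begin{lem}\label{lem alternating}
For a tower of cost $c$ we have $M^{-1}=0$ and $\dim M^1\leq h^{1,1}(W)+c$.
\end{lem}

\begin{proof}
By the projective bundle formula, $\bigoplus_iH^{i,i}(\widehat W,\R)$ is a
$\Gamma$-equivariant quotient of the polynomial ring over
$\bigoplus_iH^{i,i}(W,\R)$ in the variables $\zeta_{j,i}$. By averaging, every
alternating class is the image of an alternating polynomial, that is, of
$\Delta$ times an invariant polynomial. Thus $M^{-1}=0$, and $M^1$ is spanned
by $\Delta\cdot H^{1,1}(W,\R)$ together with the classes $\Delta\sigma_j$, where
\begin{equation*}
 \sigma_j=\zeta_{j,1}+\dots+\zeta_{j,l_j}.
\end{equation*}

Suppose that step $j$ is full, and write $l=l_j$. The product of $\sigma_j$
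with the Vandermonde determinant of that step is the determinant with exponents
$l,l-2,l-3,\dots,0$. Substituting (\ref{eq relation}) in its first row gives
$\Delta\sigma_j=\Delta\,c_1(F_j)$. The class $c_1(F_j)$ either comes from $W$
or equals $\sigma_i$ for some $i<j$. So the generator $\Delta\sigma_j$ can be
omitted.
\end{proof}

\subsection{Mixed Hodge-Riemann relations}
The only result from Hodge theory that we need is the following theorem of
Dinh-Nguy\^en \cite{DinhNguyen} (see also \cite{Cattani}).

\begin{thrm}\label{thrm HR}
Let $Z$ be a compact K\"ahler manifold of dimension $N$, let $0\leq 2j\leq N$,
and let $\omega_0,\omega_1,\dots,\omega_{N-2j}$ be K\"ahler classes. If
$b\in H^{j,j}(Z,\R)$ is non-zero and
$b\,\omega_0\omega_1\cdots\omega_{N-2j}=0$, then
\begin{equation*}
 (-1)^j\int_Z b^2\,\omega_1\cdots\omega_{N-2j}>0.
\end{equation*}
\end{thrm}

The number of negative eigenvalues of a real symmetric bilinear form is the
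largest dimension of a negative definite subspace. Hence an upper bound for
this number passes to limits of forms, and to pullbacks by linear maps.

\section{Proof of the main result}\label{sec proof}

We first prove the bound on the number of negative eigenvalues. We then show
that a product of second Chern classes attains it, and deduce Theorem
\ref{thrm main}.

\begin{proof}[Proof of Theorem \ref{thrm index}]
We may assume that $\ell(\lambda^i)\leq\rk E_i$ for all $i$, since otherwise
$\gamma=0$. The first step is to express $\gamma$ by means of a tower of small
cost.

\begin{lem}\label{lem presentation}
There are a product $B$ of Grassmannians (possibly a point), a tower
$\widehat W$ of cost $c$ over $W=Y\times B$, and an invariant nef product
$\Theta$ on $\widehat W$ such that
\begin{equation*}
 (-1)^D\,p_*(\Delta^2\Theta)=|\Gamma|\,\gamma
 \qquad\text{and}\qquad
 h^{1,1}(B)+c\leq\sum_{i=1}^q d(\lambda^i),
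\end{equation*}
where $p:\widehat W\to Y$ is the projection. This holds for $Y$ of any
dimension.
\end{lem}

\begin{proof}
Consider first one factor $s_\lambda(E)$, with $E$ nef of rank $r$. Let
$l=\ell(\lambda)$, and let $\bar\lambda$ be obtained by subtracting $\lambda_l$
from each non-zero part of $\lambda$, so that $t(\bar\lambda)=t(\lambda)-1$.
Let $\bar E$ be the direct sum of the $l$ tautological line bundles on the
$l$-fold fibre product of $\PP(E)$. Then
\begin{equation*}
 (\zeta_1\cdots\zeta_l)^{r-l}\,s_\lambda(\zeta_1,\dots,\zeta_l)
 =(\zeta_1\cdots\zeta_l)^{r-l+\lambda_l}\,s_{\bar\lambda}(\bar E).
\end{equation*}
We insert this in Lemma \ref{lem LS}, include the monomial in $\Theta$, and
repeat the procedure with $s_{\bar\lambda}(\bar E)$. After $t(\lambda)$ steps
the partition is empty. By the projection formula we obtain the required
identity for $s_\lambda(E)$, with a tower of cost at most $t(\lambda)$.

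There are two cases in which we must save one unit.

Suppose that $\lambda_1-\lambda_2=1$. After $t(\lambda)-1$ steps the remaining
partition is $(1)$. The corresponding class is the first Chern class of a nef
bundle, and it is invariant. We include it in $\Theta$ and stop. The cost is
at most $t(\lambda)-1$.

Suppose that $\lambda'_1-\lambda'_2=1$ and $\lambda\neq(1)$. Write
$\lambda=(a^b,\mu)$ with $\mu_1<a$. Exactly one part of $\lambda$ equals $1$, so
$a\geq2$, the partition $\mu$ is non-empty, and
\begin{equation*}
 \mu'_1-\mu'_2=1,\qquad t(\mu')=t(\lambda)-1.
\end{equation*}
Lemma \ref{lem rows} adds one Grassmannian to $B$, and replaces $s_\lambda(E)$
by the product of $c_{ar}(E\otimes K^*)$ and $s_{\mu'}(K^*)$. Both bundles are
nef. The first class is a top Chern class, so our procedure treats it in one
full step, at no cost. The second class falls under the previous case, and
costs at most $t(\lambda)-2$. The total contribution to $h^{1,1}(B)+c$ is at
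most $t(\lambda)-1$.

For the product $\gamma$, we first introduce all the Grassmannians that are
needed. We then treat the factors one after another, pulling each bundle back
to the tower constructed so far. The signs and the factorials multiply, and the
costs add.
\end{proof}

The second step is to apply the Hodge-Riemann relations to alternating classes.

\begin{lem}\label{lem signature}
Let $\widehat W$ be a tower of cost $c$ and dimension $N$ over $W$, and let
$\Theta$ be an invariant nef product.
\begin{enumerate}
 \item If $\deg\Theta=N-2D$, then
 $(-1)^D\int_{\widehat W}\Delta^2\Theta\geq0$.
 \item If $\deg\Theta=N-2D-4$, then the form
 $(b,b')\mapsto(-1)^D\int_{\widehat W}b\,b'\,\Theta$ on $M^2$ has at most
 $h^{1,1}(W)-1+c$ negative eigenvalues.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem LS}, applied at each step to the empty partition, the class
$\Delta$ is non-zero. Choose a $\Gamma$-invariant ample class $L$ on
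$\widehat W$. Both statements pass to limits. Replacing each factor $\theta_i$
of $\Theta$ by $\theta_i+\varepsilon L$, we may therefore assume that all the
factors are ample.

We will use the following consequence of Poincar\'e duality and averaging over
$\Gamma$: an alternating class in $H^{N-D-j,N-D-j}(\widehat W,\R)$ is zero as
soon as it pairs to zero with $M^j$.

In case (1), the class $\Delta L\Theta$ is alternating of degree $N-D+1$. It
vanishes because $M^{-1}=0$. Theorem \ref{thrm HR} then gives
\begin{equation}\label{eq strict}
 (-1)^D\int_{\widehat W}\Delta^2\Theta>0.
\end{equation}

In case (2), consider
\begin{equation*}
 P=\Bigl\{b\in M^2\ :\ \int_{\widehat W}b\,L\,\Theta\,b'=0
 \text{ for all }b'\in M^1\Bigr\}.
\end{equation*}
Its codimension in $M^2$ is at most $\dim M^1$. For $b\in P$ the alternating
class $bL\Theta$ vanishes, so our form is positive definite on $P$ by Theorem
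\ref{thrm HR}.

The class $\Delta L^2\in M^2$ is orthogonal to $P$, because $\Delta L\in M^1$.
It has positive square, by (\ref{eq strict}) applied to $L^4\Theta$. Thus the
form is positive definite on $P\oplus\R\,\Delta L^2$, which has codimension at
most $\dim M^1-1$. We conclude by Lemma \ref{lem alternating}.
\end{proof}

Now take $W=Y\times B$, $\widehat W$ and $\Theta$ as in Lemma
\ref{lem presentation}. Then $\Theta H^{n-k-4}$ is an invariant nef product of
degree $N-2D-4$. For $a,b\in H^{2,2}(Y,\R)$ the classes $a\Delta$ and $b\Delta$
lie in $M^2$, and
\begin{equation*}
 |\Gamma|\int_Y a\,b\,\gamma\,H^{n-k-4}
 =(-1)^D\int_{\widehat W}(a\Delta)(b\Delta)\,\Theta H^{n-k-4}.
\end{equation*}
By Lemma \ref{lem signature} (2), the number of negative eigenvalues of the left
hand side is at most
\begin{equation*}
 h^{1,1}(Y)+h^{1,1}(B)-1+c\ \leq\ h^{1,1}(Y)-1+\sum_{i=1}^q d(\lambda^i).
\end{equation*}
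This proves Theorem \ref{thrm index}.
\end{proof}

\begin{rmk}\label{rmk nef}
Apply Lemma \ref{lem presentation} and Lemma \ref{lem signature} (1) to a
resolution of a $k$-dimensional subvariety of $X$. This recovers the fact, due
to Fulton-Lazarsfeld \cite{FultonLazarsfeld}, that products of Schur classes of
nef bundles are nef. So $\Sch^k_q(X)\subset\Nef^k(X)$ for all $q$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thrm main}]
We begin with (1). Consider a product (\ref{eq product}) of Schur classes of
globally generated bundles. Its factors of codimension one have the form
$c_1(L_1),\dots,c_1(L_j)$, where the line bundles $L_i$ are globally generated.
If $j\geq2$, we replace them by the single factor
$c_j(L_1\oplus\dots\oplus L_j)$. So for $j\neq1$ all factors can be taken of
codimension at least two, and there are at most $k/2$ of them.

Let $j=1$. If all the other factors have codimension at least three, then
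$k\geq4$ and the number of factors is at most $1+(k-1)/3\leq k/2$. Otherwise
some factor has codimension two. We may assume that it is a second Chern class.
Indeed, if $K$ is the kernel of a surjection from a trivial bundle onto $E$,
then $K^*$ is globally generated and $s_2(E)=c_2(K^*)$. By (\ref{eq limit}) this
factor absorbs $c_1(L_1)$, and our product is a limit of products with $j=0$.
This proves (1).

We turn to (2), so that $m\geq2$. Let $G$ be the Grassmannian of
three-dimensional quotients of $\C^9$, and let $Q_1,\dots,Q_m$ be the universal
quotient bundles on $G^m$. Put
\begin{equation*}
 (X,\alpha)=
 \begin{cases}
  \bigl(G^m,\ c_2(Q_1)\cdots c_2(Q_m)\bigr), & \text{when }k=2m,\\
  \bigl(G^m\times\PP^{6m},\
  c_2(Q_1)\cdots c_2(Q_m)\,c_1(\mathcal{O}(1))\bigr), & \text{when }k=2m+1.
 \end{cases}
\end{equation*}
The class $\alpha$ is pliant, and it is a Schubert class of $X$. We assume from
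now on that $\alpha\in\Sch^k_q(X)$.

Theorem \ref{thrm index} applies to products and not to their sums. The sums
are removed by the extremality of $\alpha$.

\begin{lem}\label{lem extremal}
There are partitions $\lambda^1,\dots,\lambda^{q'}$ with $q'\leq q$ and
$\sum_i|\lambda^i|=k$, nef bundles $E_{i,j}$ on $X$, and numbers $\tau_j>0$ such
that
\begin{equation*}
 \alpha=\lim_{j\to\infty}\tau_j\,
 s_{\lambda^1}(E_{1,j})\cdots s_{\lambda^{q'}}(E_{q',j})
 \quad\text{in }H^{2k}(X,\R).
\end{equation*}
\end{lem}

\begin{proof}
The Schubert classes form a basis of $N^k(X)=H^{2k}(X,\R)$, which is dual to
the basis of $k$-dimensional Schubert varieties. Hence every nef class has
non-negative coordinates in this basis. Let $\Sigma$ be the simplex whose
vertices are the Schubert classes.

By Remark \ref{rmk nef}, every non-zero product of at most $q$ Schur classes of
nef bundles, of codimension $k$, has a positive multiple in $\Sigma$. Let
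$T\subset\Sigma$ be the set of these multiples. The convex hull of
$\overline T$ is compact, and $\Sch^k_q(X)$ is the cone over it. So $\alpha$ is
a convex combination of points of $\overline T$. As $\alpha$ is a vertex of
$\Sigma$, it lies in $\overline T$. There are only finitely many choices for
the partitions, so they are constant along a subsequence.
\end{proof}

Next we choose a variety on which to test $\alpha$. Let
$Y_0=\PP^2\times\PP^2\times\PP^2$, and let
\begin{equation*}
 F=\mathcal{O}(1,0,0)\oplus\mathcal{O}(0,1,0)\oplus\mathcal{O}(0,0,1).
\end{equation*}
The failure of the Hodge-Riemann relations on $H^{2,2}(Y_0,\R)$ for $c_2(F)$ was
observed by Ross and Toma \cite[Section 9]{RossToma}. We show that each factor
of a power of $Y_0$ contributes an independent failure.

Put $Y=Y_0^m$, so that $\dim Y=6m$ and $h^{1,1}(Y)=3m$. Let $F_i$ be the
pullback of $F$ from the $i$-th factor, and let $H$ be the class of
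$\mathcal{O}(1,\dots,1)$.

\begin{lem}\label{lem example}
The form
\begin{equation*}
 \mathcal{Q}(a,b)=\int_Y a\,b\,c_2(F_1)\cdots c_2(F_m)\,H^{4m-4}
\end{equation*}
on $H^{2,2}(Y,\R)$ has at least $4m-1$ negative eigenvalues.
\end{lem}

\begin{proof}
We first compute on $Y_0$. Let $x,y,z$ be the three hyperplane classes, and put
\begin{equation*}
 h=x+y+z,\qquad u=x^2+y^2+z^2,\qquad w=xy+yz+zx=c_2(F).
\end{equation*}
For a class $\eta$ of degree four, let $\varphi(\eta)=\int_{Y_0}\eta\,w$. Then
$\varphi$ takes the value $1$ on $x^2yz$, $xy^2z$ and $xyz^2$, and it vanishes on
all other monomials. Thus
\begin{equation*}
 \varphi(u^2)=0,\qquad\varphi(uw)=3,\qquad\varphi(w^2)=6.
\end{equation*}
Since $h^2=u+2w$, the class $v=5u-2w$ satisfies
\begin{equation}\label{eq v}
 \varphi(vh^2)=0,\qquad\varphi(v^2)=-36,
 \qquad\text{while}\qquad\varphi(h^4)=36.
\end{equation}
By symmetry in $x,y,z$, the first equality implies that
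\begin{equation}\label{eq primitive}
 \varphi(vh\delta)=0\quad\text{for every divisor class }\delta.
\end{equation}
We also have $\varphi(x^2h^2)=2$ and $\varphi(xyh^2)=5$. Let $U$ be the plane
of classes $\delta=\delta_1x+\delta_2y+\delta_3z$ with
$\delta_1+\delta_2+\delta_3=0$. For $\delta\in U$ we obtain
\begin{equation}\label{eq U}
 \varphi(\delta h^3)=0,\qquad
 \varphi(\delta^2h^2)=-3(\delta_1^2+\delta_2^2+\delta_3^2).
\end{equation}

On $Y$, let $h_i$, $v_i$ and $U_i$ be the pullbacks of $h$, $v$ and $U$ from the
$i$-th factor, so that $H=\sum_ih_i$. Let $U_0$ be the space of classes
$\sum_ie_ih_i$ with $\sum_ie_i=0$. Consider the subspaces
\begin{equation}\label{eq subspaces}
 \R v_1,\dots,\R v_m,\qquad HU_1,\dots,HU_m,\qquad HU_0
\end{equation}
of $H^{2,2}(Y,\R)$.

To evaluate $\mathcal{Q}$ on them, we expand the power of $H$. Only the terms of
degree four on each factor $Y_0$ contribute, and each of these gives a product
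of $m$ values of $\varphi$. The pairing of $v_i$ with any other subspace in
(\ref{eq subspaces}) therefore vanishes by (\ref{eq primitive}). The pairing of
$HU_i$, for $i\geq1$, with $HU_j$, for $j\neq i$, vanishes by the first
equality in (\ref{eq U}). So the subspaces (\ref{eq subspaces}) are mutually
orthogonal.

By (\ref{eq v}) and (\ref{eq U}), the form $\mathcal{Q}$ is negative definite on
$\R v_i$ and on $HU_i$ for $1\leq i\leq m$. Finally, with
$C=(4m-2)!\,(36/4!)^m$, the multinomial formula gives
\begin{equation*}
 \mathcal{Q}(Hh_i,Hh_i)=12\,C,\qquad
 \mathcal{Q}(Hh_i,Hh_j)=16\,C\quad(i\neq j).
\end{equation*}
For $\delta=\sum_ie_ih_i\in U_0$ this yields
$\mathcal{Q}(H\delta,H\delta)=-4C\sum_ie_i^2$. Hence the subspaces
(\ref{eq subspaces}) span a negative definite subspace of dimension
$m+2m+(m-1)=4m-1$.
\end{proof}

The bundle $F$ is generated by nine sections, so the bundles $F_i$ define a
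morphism $Y\to G^m$. A general choice of $6m+1$ sections of
$\mathcal{O}(1,\dots,1)$ defines a morphism $Y\to\PP^{6m}$. For both parities
of $k$ we thus obtain a morphism $f:Y\to X$ with
\begin{equation*}
 f^*\alpha=c_2(F_1)\cdots c_2(F_m)\,H^{k-2m}.
\end{equation*}
Note that $\dim Y=6m\geq k+4$, and that
\begin{equation*}
 \mathcal{Q}(a,b)=\int_Y a\,b\,f^*\alpha\,H^{6m-k-4}.
\end{equation*}

By Lemma \ref{lem extremal}, the form $\mathcal{Q}$ is a limit of positive
multiples of the forms associated with the products
$\prod_i s_{\lambda^i}(f^*E_{i,j})$. The bundles $f^*E_{i,j}$ are nef, so
Theorem \ref{thrm index} applies to each of these forms, and its bound passes to
$\mathcal{Q}$. Comparing with Lemma \ref{lem example}, we get
\begin{equation*}
 4m-1\leq3m-1+\sum_{i=1}^{q'}d(\lambda^i).
\end{equation*}
Therefore
\begin{equation*}
 \sum_{i=1}^{q'}\bigl(|\lambda^i|-2d(\lambda^i)\bigr)\leq k-2m.
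\end{equation*}

By Lemma \ref{lem partition}, every summand is non-negative. If $k=2m$, all of
them vanish. Then $|\lambda^i|=2$ for all $i$, and $q'=m$. If $k=2m+1$, exactly
one summand equals $1$ and the others vanish. Then one partition has size at
most $5$ and the others have size $2$. This gives $2m+1\leq5+2(q'-1)$, that is,
$q'\geq m-1$. Since $q\geq q'$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor main}]
The case $k=1$ is trivial. For $k=2,3$ we have $m=1$, and Theorem
\ref{thrm main} (1) applies. For $k=4$ and for $k\geq6$, the lower bound in
Theorem \ref{thrm main} (2) is at least $2$. So the pliant class $\alpha$ does
not lie in $\Sch^k_1(X)$, which contains $\PL^k_1(X)$.
\end{proof}

\begin{rmk}\label{rmk degree one}
The proof of Lemma \ref{lem signature} also works one degree lower. There it
shows that the corresponding form on $M^1$ has at most $\dim M^0=1$ positive
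eigenvalue. Hence, for every product $\gamma$ of Schur classes of nef bundles,
the form $\int_Y a\,b\,\gamma\,H^{n-k-2}$ on $H^{1,1}(Y,\R)$ has at most one
positive eigenvalue, whatever the number of factors. This is why we work in
bidegree $(2,2)$.
\end{rmk}

\begin{rmk}
Lemma \ref{lem example} shows that Theorem \ref{thrm index} is sharp for
products of second Chern classes. The gap in odd codimension comes from the
single partition $(3,1,1)$, which is the only partition of $5$ with
$d(\lambda)=2$. We do not know whether the bound of Theorem \ref{thrm index} is
attained for it.
\end{rmk}

\end{document}
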